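# Three Families of Alice Rings and a Stable Monopole in Trapped Anti-Ferromagnetic Spinor Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study monopoles and Alice rings of the anti-ferromagnetic spin-1 Gross–Pitaevskii equations in an isotropic harmonic trap. Two stationary rings were previously found numerically at the sodium interaction ratio $\gamma=c_2/c_0=0.04$. We prove that, for every $\gamma>0$ and all large chemical potentials, there is a stationary Alice ring whose radius is asymptotic to $1/\sqrt3$ times the Thomas–Fermi radius. For $\gamma\le1/20$ there is also a ring with radius comparable to the healing length. In addition, for every $\gamma>0$ we obtain a new state, in which a large ring cancels the monopole charge of a concentric small one. Near the linear limit no ring of this class exists, and the monopole is spectrally stable for $\gamma>(\sqrt{15}-2)/10$ and unstable below this value.

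## I. Introduction

The internal degrees of freedom of spinor Bose–Einstein condensates support defects that have no scalar counterpart [1]. In the polar phase of a spin-1 gas these include the monopole [2], a point defect of the nematic director, and the Alice ring, a closed half-quantum vortex that looks like a monopole from afar. Ruostekoski and Anglin [3] found numerically that the monopole core opens into such a ring when $\gamma=c_2/c_0\lesssim0.17$.

Mithun, Carretero-González, Charalampidis, Hall and Kevrekidis [4] computed the stationary states in a harmonic trap at $\gamma=0.04$. They found a small and a large ring, born together at chemical potential $\mu\approx16.35$, with radii that appear to scale as $\mu^{-1/2}$ and $\mu^{1/2}$. Their monopole was unstable at every $\mu$ examined. Since then, the decay of Alice rings has been simulated [5], a ring has been observed experimentally [6], and spin-2 analogues have been computed [7]. We know of no existence proof for a stationary Alice ring in this model.

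Here we give such a proof, and go beyond the numerical picture in three respects. The large ring exists for every $\gamma>0$, and we identify its limiting radius. There is a third family, made of concentric rings of opposite charge. Finally, the monopole can be stable, above a threshold that we find in closed form.

Several ingredients have precedents. The ratio $1/\sqrt3$ is familiar from hydrodynamic models of scalar vortex rings [8]. Trapped scalar rings were constructed in [9], and toroidal cores of liquid-crystal defects in [10]. Following a heat flow at nearly constant min–max energy is an idea of Colinet, Jerrard and Sternberg [11]. What is specific to the spinor problem is an invariant cone of fields, which fixes the topology of the solutions.

Section II sets up the model. Section III treats the monopole and Sec. IV the rings. Section V summarizes the results and their limits, and two appendices prove the technical lemmas.

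## II. Preliminaries

### A. Model

We use the Cartesian spinor
$$\psi=\sqrt{c_0}\,\Big(\tfrac{\psi_{-1}-\psi_{+1}}{\sqrt2},\ \tfrac{\psi_{+1}+\psi_{-1}}{i\sqrt2},\ \psi_0\Big).$$
Let $n=|\psi|^2$ and $\Theta=\psi\cdot\psi$, where the dot involves no conjugation. The spin density satisfies $|\mathbf F|^2=n^2-|\Theta|^2$, and the equations of [4] become
$$i\partial_t\psi=(H_0+n)\psi+\gamma(n\psi-\Theta\bar\psi),\qquad H_0=-\tfrac12\Delta+\tfrac12r^2. \tag{1}$$
Steady states are solutions $e^{-i\mu t}\psi(x)$ with $\psi\in\Sigma=\{\psi\in H^1:\ r\psi\in L^2\}$. They are analytic and decay at infinity. The maximum principle gives $n\le\mu$.

Where $\Theta=|\Theta|e^{2i\phi}\ne0$, the director $\mathbf d$ is the unit vector along $\mathrm{Re}(e^{-i\phi}\psi)$. On a sphere free of zeros of $\Theta$, the phase $\phi$ can be chosen continuously, and $|\deg\mathbf d|$ is the *charge* of the sphere. A curve of zeros around which $\Theta$ winds once is a half-quantum vortex.

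### B. Ground State and Thomas–Fermi Scaling

Set
$$R_{\rm TF}=\sqrt{2\mu},\qquad \xi=1/\sqrt{2\mu},\qquad \varepsilon=\xi/R_{\rm TF},\qquad \ell=\ln(1/\varepsilon),$$
and write $\psi(x)=\sqrt\mu\,u(x/R_{\rm TF})$. Steady states are the equilibria of the imaginary-time flow
$$\partial_tu=\Delta u-\varepsilon^{-2}\big[(r^2-1+|u|^2)u+\gamma(|u|^2u-(u\cdot u)\bar u)\big]. \tag{2}$$

Let $\eta>0$ be the radial ground state, $\varepsilon^2\Delta\eta=(r^2-1+\eta^2)\eta$. As $\varepsilon\to0$, it stays bounded in $L^2$. It converges to $(1-r^2)_+^{1/2}$ uniformly, and in $C^1$ on compact subsets of the unit ball $B_1$ [12].

With $v=u/\eta$, the Lassoued–Mironescu splitting [13] gives the scaled grand-canonical energy above the ground state:
$$G(u)=\int e\,dx,\qquad e=\eta^2|\nabla v|^2+\varepsilon^{-2}\eta^4W,$$
$$W=\tfrac12(1-|v|^2)^2+\tfrac\gamma2\big(|v|^4-|v\cdot v|^2\big).$$

The defocusing, subcritical flow (2) is global in $\Sigma$, depends continuously on its data, and is smooth for $t>0$. It satisfies $dG/dt=-2\|\partial_tu\|_2^2$. For fixed $\varepsilon$, $G$ controls the $\Sigma$ norm, and $\Sigma$ embeds compactly in $L^2\cap L^4$. Hence every trajectory converges in $\Sigma$ to a steady state along some sequence $t_k\to\infty$.

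For a function $\chi$ and a vector field $X$, smooth and compactly supported in $B_1$, integration by parts gives
$$\frac d{dt}\int\chi e=-2\int\chi|\partial_tu|^2-2\int\eta^2\,\mathrm{Re}\big(\partial_t\bar v\cdot(\nabla\chi\cdot\nabla)v\big), \tag{3}$$
$$\begin{aligned}&\int\Big[\mathrm{div}(\eta^2X)|\nabla v|^2-2\eta^2\partial_iX_j\,\mathrm{Re}(\partial_i\bar v\cdot\partial_jv)+\varepsilon^{-2}\mathrm{div}(\eta^4X)W\Big]\\&\qquad=2\int\eta^2\,\mathrm{Re}\big(\partial_t\bar v\cdot(X\cdot\nabla)v\big).\end{aligned} \tag{4}$$
Constants $c,C>0$ may depend on $\gamma$, but never on $\mu$.

## III. Monopole

### A. Steady States

This section uses the unscaled equation (1). The monopole is $\Psi=f(r)\hat{\mathbf r}$ with $f>0$. It bifurcates at $\mu=5/2$ from the simple eigenvalue with radial profile $re^{-r^2/2}$. For $\tau=\mu-5/2\downarrow0$, the solvability condition gives
$$f^2=\tfrac85\,2^{3/2}\,\tau\,r^2e^{-r^2}+O(\tau^2)\quad\text{in }L^\infty. \tag{5}$$

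### B. Stability

Perturb $\Psi$ by $Ue^{-i\omega t}+\bar Ve^{i\bar\omega t}$. The Bogoliubov–de Gennes equations are
$$L_+(U+V)=\omega(U-V),\qquad L_-(U-V)=\omega(U+V), \tag{6}$$
where
$$L_0=H_0-\mu+f^2,\qquad L_+=L_0+2f^2P,\qquad L_-=L_0+2\gamma f^2(1-P),$$
and $P$ projects on $\hat{\mathbf r}$. Spectral stability means that every $\omega$ is real.

**Theorem 1.** *Let $\gamma_c=(\sqrt{15}-2)/10\approx0.187$. Fix $\gamma>0$ and let $\tau>0$ be sufficiently small. If $\gamma>\gamma_c$, the monopole is spectrally stable. If $\gamma<\gamma_c$, it has exactly one complex quartet, of multiplicity three, with growth rate*
$$|\mathrm{Im}\,\omega|=\frac{\tau}{20}\sqrt{15-4(1+5\gamma)^2}+o(\tau).$$

*Proof.* For each coordinate vector $\mathbf c$, the fields $\alpha(r)P\mathbf c+\beta(r)(1-P)\mathbf c$ form a subspace invariant under $L_\pm$. Fields orthogonal to these three equivalent sectors have zero mean on every sphere. On such fields $L_\pm\ge L_0\ge0$, because $f$ is a positive zero mode of $L_0$ at angular momentum one.

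Equation (6) implies
$$\tfrac12\langle L_+(U+V),U+V\rangle+\tfrac12\langle L_-(U-V),U-V\rangle=\omega\big(\|U\|^2-\|V\|^2\big). \tag{7}$$
Thus a nonreal $\omega$ requires $\|U\|=\|V\|$ and a vanishing left side. If $L_\pm\ge0$, this forces $L_\pm(U\pm V)=0$, which contradicts (6). So it suffices to study the sector $\mathbf c=e_z$.

In that sector $H=H_0-5/2$ has spectrum $\{-1,1,3,\dots\}$. For a nonreal $\omega$, normalize $\|U\|=\|V\|=1$. Then $(H-\omega)U$ and $(H+\omega)V$ are $O(\tau)$, so both $\omega$ and $-\omega$ are within $O(\tau)$ of the spectrum of $H$. Hence $\omega=\pm1+O(\tau)$, and by symmetry we consider $+1$.

Write $\{\alpha,\beta\}$ for the field $[\alpha Pe_z+\beta(1-P)e_z]\,\pi^{-3/4}e^{-r^2/2}$. At $\tau=0$ the frequency $1$ is semisimple of multiplicity three. Its eigenspace has $V\in\mathrm{span}(A_0)$ and $U\in\mathrm{span}(A_1,A_2)$, where
$$A_0=\{1,1\},\qquad A_1=\{2r^2-1,-1\},\qquad A_2=\{2r^2-5,4r^2-5\}.$$
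These are orthogonal, with squared norms $1,4,20$.

Let $[\,\cdot\,]$ denote the average with weight $e^{-2r^2}$, so that $[r^2]=\frac34$, $[r^4]=\frac{15}{16}$ and $[r^6]=\frac{105}{64}$. By (5), the coefficient of $\tau$ on the left of (7) is
$$\begin{aligned}Q={}&-\|U\|^2-\|V\|^2\\&+\tfrac{16}{15}\Big[r^2\big(\alpha_U^2+\alpha_V^2+\alpha_U\alpha_V+\beta_U^2+\beta_V^2+\gamma(\beta_U-\beta_V)^2\big)\Big].\end{aligned}$$
The pairs $(U,V)=(A_1,-A_0)$, $(A_2,0)$, $(A_1,-4A_0)$ form a basis. In this basis, $\|U\|^2-\|V\|^2$ and $Q$ have the matrices
$$\mathrm{diag}(3,20,-12),\qquad\begin{pmatrix}0&0&0\\0&8\gamma-5&3\\0&3&(27+36\gamma)/5\end{pmatrix}.$$
First-order perturbation theory gives $\omega=1+\tau\omega_1+o(\tau)$, with $\omega_1=0$ or
$$\omega_1=\frac{-7-2\gamma\pm\sqrt{4(1+5\gamma)^2-15}}{20}.$$

The first root is the dipole mode $U+V=\partial_z\Psi$, $U-V=-z\Psi$, which solves (6) with $\omega=1$ exactly. The other two frequencies are therefore either real or conjugate to each other. For $\gamma>\gamma_c$ their real parts differ, so they are real. For $\gamma<\gamma_c$ they have the stated imaginary parts. ∎

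At $\gamma=0.04$ this gives the three quartets reported in [4], with growth rate asymptotic to $0.152\,\tau$.

## IV. Alice Rings

### A. Steady States

In cylindrical coordinates consider the fields
$$u=p\,e_\rho+q\,e_z,\qquad p=p_1+ip_2,\qquad q=q_1+iq_2,$$
where the real functions $p_j,q_j$ depend on $(\rho,z)$. We take $p_1,q_2$ even in $z$ and $p_2,q_1$ odd. This class is the fixed set of a group of symmetries of (2), so the flow preserves it.

Call $p_1,q_2$ partners, and likewise $p_2,q_1$. Each of the four components $y$ obeys
$$\varepsilon^2\Big(\partial_t-\Delta+\frac k{\rho^2}\Big)y+\big(r^2-1+|u|^2+2\gamma y_*^2\big)y=2\gamma\,\Pi_y. \tag{8}$$
Here $y_*$ is the partner of $y$, $\Pi_y$ is the product of the other three components, and $k=1$ for $p_j$, $k=0$ for $q_j$.

Let $\mathcal K\subset\Sigma$ consist of the fields of this class with $|u|\le2$ and all four components nonnegative for $z>0$. *The flow preserves $\mathcal K$.* Indeed, the bound follows from $\varepsilon^2(\partial_t-\Delta)|u|^2\le2(1-|u|^2)|u|^2$. For the signs, test (8) with the negative parts $y^-$ on $z>0$. A negative product has a negative factor, so
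$$\frac d{dt}\sum_y\|y^-\|_2^2\le C\varepsilon^{-2}\sum_y\|y^-\|_2^2,$$
and Gronwall's inequality applies.

A *ring state* is a steady state in $\mathcal K$ none of whose four components vanishes identically. To describe it, put
$$w_\pm=(p\pm iq)/\eta,\qquad s_\pm=|w_\pm|^2-1,\qquad a(\rho)=w_+(\rho,0)=\frac{p_1-q_2}{\eta}(\rho,0).$$
Then $w_\pm(\rho,-z)=\bar w_\pm(\rho,z)$ and $v\cdot v=w_+w_-$. Moreover,
$$\begin{aligned}|\nabla v|^2&=\tfrac12|\nabla w_+|^2+\tfrac12|\nabla w_-|^2+\frac{|w_++w_-|^2}{4\rho^2},\\ W&=\tfrac18\big[(s_++s_-)^2+\gamma(s_+-s_-)^2\big].\end{aligned} \tag{9}$$
Let $\Gamma_R$ denote the circle $\rho=R$, $z=0$.

**Proposition 1.** *A ring state has positive density everywhere, and $a(0)<0$. The zeros of $\Theta$ are the circles $\Gamma_R$ with $a(R)=0$. These circles are isolated and ferromagnetic, and they are half-quantum vortices whenever $a$ changes sign. The centered sphere of radius $r$ has charge $1$ if $a(r)>0$ and charge $0$ if $a(r)<0$.*

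*Proof.* The strong maximum principle in (8) gives $q_2>0$ everywhere and $q_1>0$ for $z>0$. Hence $|u|>0$ and $a(0)<0$. Also,
$$\mathrm{Re}\,w_-=(p_1+q_2)/\eta>0,\qquad \mathrm{Im}\,w_+=(p_2+q_1)/\eta>0\quad(z>0).$$
This locates the zeros of $\Theta$, at which $|\mathbf F|=n$. They are isolated by analyticity. Around a sign change of $a$, the field $w_+$ winds once and $w_-$ does not wind.

Along a meridian write $w_\pm=|w_\pm|e^{\pm i\varphi_\pm}$, with $|\varphi_-|<\pi/2$ and with $0<\varphi_+<\pi$ for $z>0$. Then
$$\mathbf d=\cos b\;e_\rho+\sin b\;e_z,\qquad b=\tfrac12(\varphi_++\varphi_-).$$
At the north pole $w_+=-w_-$, so $b=\pi/2$. If $a(r)>0$, then $b$ is odd in $z$ and the degree is one. If $a(r)<0$, then $b-\pi/2$ is odd, so $b=\pi/2$ at both poles and the degree is zero. ∎

Our main result is stated in the unscaled variables.

**Theorem 2.** *Fix $\gamma>0$. There is $\mu_1>5/2$ such that no ring state exists for $\mu\le\mu_1$. For all sufficiently large $\mu$ there are ring states $\psi^{\rm L}$ and $\psi^{\rm D}$ and, if $\gamma\le1/20$, a third one $\psi^{\rm S}$. For each small $\theta>0$, once $\mu$ is large enough, $\Theta$ has no zero on the following centered spheres, and their charges are as listed.*

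1. *(Large ring.) $\psi^{\rm L}$ has charge $0$ for $\mu^\theta\xi\le r\le(3^{-1/2}-\theta)R_{\rm TF}$, and charge $1$ for $(3^{-1/2}+\theta)R_{\rm TF}\le r\le(1-\theta)R_{\rm TF}$.*
2. *(Double ring.) $\psi^{\rm D}$ has charge $1$ in the first of these ranges and $0$ in the second.*
3. *(Small ring.) $\psi^{\rm S}$ has charge $0$ for $r\le c\,\xi$, and charge $1$ for $C_\theta\,\xi\le r\le(1-\theta)R_{\rm TF}$.*

*The energy is $G=\big(\tfrac{4\pi^2}{3\sqrt3}+o(1)\big)\ln\mu$ for the first two states and $G=O(1)$ for the third.*

By Proposition 1, each change of charge is carried by a half-quantum ring. Since every ring state has charge $0$ near the origin, $\psi^{\rm D}$ has both an inner ring, of radius below $\mu^\theta\xi$, and an outer one.

### B. Energy Estimates

We return to the scaled variables. The leading energy of a ring of radius $R$ is $\sigma(R)\ell$, where
$$\sigma(R)=2\pi^2R(1-R^2).$$
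This function has a nondegenerate maximum $\sigma_0=4\pi^2/(3\sqrt3)$ at $R_0=1/\sqrt3$.

For a compact interval $J\subset(0,1)$, let $\Phi_J(u)$ be the average of $a$ over $J$. It is weakly continuous on $\mathcal K$, by compactness of the trace. Given a sequence in $\mathcal K$ with $\varepsilon\to0$ and $G=O(\ell)$, we pass to a subsequence and write $\nu$ for the weak limit in $B_1$ of the measures $\ell^{-1}\eta^2|\nabla v|^2dx$.

**Lemma 1.** *If $\nu(\Gamma_R)<\sigma(R)$ for every $R\in J$, then $|\Phi_J|\to1$.*

**Lemma 2.** *Let $u\in\mathcal K$ be a steady state with $p_1\not\equiv0$ and $q_2\not\equiv0$. Either $u$ is a ring state or $w_\pm$ are real. For a sequence of the second kind with $G=O(\ell)$, along a subsequence, $w_-\to1$ and $w_+$ tends to a constant $\pm1$, in measure on $B_1$. Moreover, $a$ tends to the same constant in measure on $(0,1)$.*

**Lemma 3.** *Let $0<\theta\le1/2$, let $\varepsilon$ be small, and let $u\in\mathcal K$ be a steady state. Then*
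$$\frac1s\int_{B_s}e\le\frac{C_\theta}{s'}\int_{B_{s'}}e\qquad(0<s\le s'\le1-\theta/2). \tag{10}$$
*If $a(R)=0$ with $R\le1-\theta$, and $T_s$ is the tube of radius $s$ around $\Gamma_R$, then*
$$\int_{T_s}e\ge c_\theta R\ln(s/\varepsilon)\qquad(\varepsilon\le s\le\theta R/2). \tag{11}$$

The proofs are in the appendices.

### C. The Small Ring

Let $\gamma\le1/20$ and $J=[1/2,2/3]$. Minimize $G$ over the weakly closed set $\mathcal K\cap\{\Phi_J\ge0\}$. The competitor $\eta\hat{\mathbf r}$ shows that a minimizer $u$ has $G\le C$. Hence $\nu=0$, and Lemma 1 gives $\Phi_J(u)\to1$.

The flow starting at $u$ therefore remains admissible for a short time. It cannot lower $G$, so $u$ is a steady state. We must show that it is not simply the monopole.

**Step 1: $q_2(0)\ge c>0$.** Suppose that $q_2(0)\to0$ along a sequence. The fields $u(\varepsilon x)$ converge in $C^2_{\rm loc}$, after extraction, to a solution $U$ of
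$$\Delta U=(|U|^2-1)U+\gamma\big(|U|^2U-(U\cdot U)\bar U\big),\qquad|U|\le1.$$
Its component $q_2\ge0$ vanishes at the origin, so it vanishes identically by the maximum principle. By symmetry, $U$ then has zero mean on every centered sphere.

Let $g(r)^2$ be the spherical average of $|U|^2$. Average $\frac12\Delta|U|^2$ over spheres. The Poincaré inequality on $S^2$, with constant $2$, together with the Cauchy–Schwarz and Jensen inequalities gives
$$\Delta g-2g/r^2\ge(g^2-1)g\qquad\text{where }g>0.$$
Define $g_*>0$ by $g_*^2=\frac{26}{25}\frac{r^2}{r^2+3}$. It satisfies the opposite inequality, because
$$(g_*^2-1)g_*-\Delta g_*+\frac{2g_*}{r^2}=\frac{r^4-22r^2+150}{25(r^2+3)^2}\,g_*>0.$$
The ratio $y=g/g_*$ is bounded near $0$ and is less than $1$ for large $r$. Where $y>1$, it obeys $\mathrm{div}(g_*^2\nabla y)\ge g_*^4y(y^2-1)$. Testing with $(y-1)_+$ gives $g\le g_*$.

Now let $h\ge0$ be radial, smooth and compactly supported. The fields $u+ith(x/\varepsilon)e_z$ are admissible for small $t\ge0$; this is the direction of core instability identified in [3]. The first variation vanishes, so the second variation is nonnegative:
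$$\int|\nabla h|^2+\big(\varepsilon^2r^2-1+|u|^2+2q_2^2+2\gamma p_1^2\big)h^2\ge0,$$
with the fields evaluated at $\varepsilon x$. Passing to the limit and using $p_1^2\le|U|^2$, we obtain
$$\int|\nabla h|^2+\big((1+2\gamma)g_*^2-1\big)h^2\ge0. \tag{12}$$

By approximation we may take $h=e^{-2r/5}$. Let $\langle\cdot\rangle$ denote the average over $\mathbb R^3$ with weight $h^2$. By Cauchy–Schwarz,
$$\Big\langle\frac1{r^2+3}\Big\rangle\ge\frac{\langle h\rangle^2}{\langle h^2(r^2+3)\rangle}=\frac{(8/27)^2}{123/128}>\frac1{11}.$$
The left side of (12), divided by $\int h^2$, is therefore less than
$$\frac4{25}-1+\frac{11}{10}\cdot\frac{26}{25}\cdot\frac8{11}=-\frac1{125}.$$
This contradiction proves Step 1.

**Step 2: $u$ is a ring state.** We have $q_2\not\equiv0$ by Step 1, and $p_1\not\equiv0$ because $\Phi_J>0$. If $w_\pm$ were real along a sequence, Lemma 2 would give $w_\pm\to1$ in measure. Fatou's lemma and the last term of $|\nabla v|^2$ in (9) would then give $G\to\infty$, since $\rho^{-2}$ is not integrable near the axis. This contradicts $G\le C$.

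**Step 3: the radius.** Elliptic estimates give $|\nabla u|\le C/\varepsilon$ in $B_1$. By Step 1, $a<0$ on $[0,c\varepsilon]$.

Suppose that $a(R)=0$ with $2\varepsilon/\theta\le R\le1-\theta$. Since $T_{\theta R/2}\subset B_{(1+\theta/2)R}$, estimates (10) and (11) give
$$c_\theta R\ln\frac{\theta R}{2\varepsilon}\le C_\theta R.$$
Hence $R\le C_\theta\varepsilon$. As $\Phi_J>0$, it follows that $a>0$ on $(C_\theta\varepsilon,1-\theta]$. Proposition 1 now gives part 3 of Theorem 2.

### D. The Large and Double Rings

These two states have the same leading energy, so a min–max value alone would not distinguish them. We instead follow two trajectories of (2) and show that each retains its topology. Put
$$J_1=[R_0-2\delta,R_0-\delta],\qquad J_2=[R_0+\delta,R_0+2\delta],$$
both contained in $(1/2,2/3)$. The following force balance fixes $\delta$.

**Lemma 4.** *There is $\delta>0$ with the following property. Let $u_\varepsilon\in\mathcal K$ be smooth, with*
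$$G\le(\sigma_0+o(1))\ell,\qquad\|\partial_tu\|_2^2=o(\ell),$$
*where $\partial_tu$ denotes the right side of (2). Suppose that $\Phi_{J_1}$ and $\Phi_{J_2}$ have opposite signs and modulus at least $1/2$. Then the energy outside any fixed neighborhood of $\Gamma_{R_0}$ is $o(\ell)$.*

*Proof.* The average of $a$ over $[R_0-2\delta,R_0+2\delta]$ cannot tend to $1$ in modulus; more precisely, the proof of Lemma 1 shows that $a$ would then be close to one constant on both $J_1$ and $J_2$. So some $R$ in this interval has $\nu(\Gamma_R)\ge\sigma(R)$. All remaining energy, including the whole potential term, is at most $(\sigma_0-\nu(\Gamma_R)+o(1))\ell$.

Apply (4) with $X=h(\rho,z)e_\rho$. Here $h$ is a fixed cutoff, supported in $B_1$ away from the axis and equal to $1$ near $[1/2,2/3]\times\{0\}$. The right side of (4) is $o(\ell)$.

Near $\Gamma_R$, the second term on the left is $-2|p|^2/\rho^3$, which is bounded. The first term is $\eta^2|\nabla v|^2\,\partial_\rho\ln(\rho\eta^2)$, and its last factor tends to $\sigma'(R)/\sigma(R)$ on $\Gamma_R$. Everything else is bounded by a constant times the remaining energy. Dividing by $\ell$ and passing to the limit,
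$$|\sigma'(R)|\le\nu(\Gamma_R)\frac{|\sigma'(R)|}{\sigma(R)}\le C_1\big(\sigma_0-\nu(\Gamma_R)\big)\le C_1\big(\sigma_0-\sigma(R)\big),$$
with $C_1$ independent of $\delta$.

The left side vanishes linearly at $R_0$, and the right side quadratically. For small $\delta$ this forces $R=R_0$. Then $\nu(\Gamma_{R_0})\ge\sigma_0$, which exhausts the energy. ∎

**Step 1: two families of initial data.** For $R\in[1/2,2/3]$ put
$$\zeta=\rho+iz,\qquad d_+=\max(\varepsilon,|\zeta-R|),\qquad d_-=|\zeta+R|.$$
Define $u^R$ by either of the following choices:
$$\text{(L)}\quad w_+=\frac{\zeta-R}{d_+},\qquad w_-=\frac{\bar\zeta+R}{d_-};$$
$$\text{(D)}\quad w_+=\frac{\zeta(R-\bar\zeta)}{|\zeta|\,d_+},\qquad w_-=\frac{\bar\zeta(R+\zeta)}{|\zeta|\,d_-}.$$

In both cases $|w_+|\le1=|w_-|$ and $\mathrm{Re}\,w_-\ge0$. Since $d_+\le d_-$, we also have $\mathrm{Im}\,w_+\ge|\mathrm{Im}\,w_-|$ for $z>0$. These facts imply $\mathrm{Re}\,w_-\ge|\mathrm{Re}\,w_+|$. The last two inequalities say exactly that the four components are nonnegative.

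On the axis $w_++w_-=0$. Away from $\Gamma_R$ we have $W=0$ and $|\nabla v|\le C(1+1/r)$. Thus $R\mapsto u^R$ is a continuous path in $\mathcal K$.

Near $\Gamma_R$, the field $w_+$ is a unit vortex with core size $\varepsilon$. By (9), uniformly in $R$,
$$G(u^R)=2\pi R(1-R^2)\cdot\tfrac12\cdot2\pi\ell+o(\ell)=\sigma(R)\ell+o(\ell).$$
Only $O(1)$ of this energy lies outside a fixed neighborhood of $\Gamma_R$. For $|\rho-R|\ge\varepsilon$, we have $a=\mathrm{sgn}(\rho-R)$ in case (L) and $a=-\mathrm{sgn}(\rho-R)$ in case (D). From now on, fix either family.

**Step 2: a trajectory that stays at the barrier.** Take $\kappa>0$ so small that $\sigma(1/2)$ and $\sigma(2/3)$ are below $\sigma_0-\kappa$. Choose a compact interval $I$ around $R_0$ on which $\sigma>\sigma_0-\kappa$. By Lemma 1, for small $\varepsilon$ the functional $\Phi_I$ does not vanish on
$$\mathcal K\cap\{G<(\sigma_0-\kappa)\ell\}.$$
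This sublevel set therefore splits into two relatively open, forward-invariant parts, according to the sign of $\Phi_I$.

The values of $R$ whose trajectories eventually enter one part or the other form two disjoint open subsets of $[1/2,2/3]$. Each contains one endpoint. By connectedness, some $R$ belongs to neither.

Letting $\kappa\to0$ sufficiently slowly with $\varepsilon$, we obtain radii $R_\varepsilon$ whose trajectories $u(t)$ satisfy
$$G(u(t))=(\sigma_0+o(1))\ell\ \text{ uniformly in }t\ge0,\qquad\int_0^\infty\|\partial_tu\|_2^2\,dt=o(\ell). \tag{13}$$
Taking $t=0$ shows that $R_\varepsilon\to R_0$.

**Step 3: the ring cannot escape.** Choose a cutoff $0\le\chi\le1$ that equals $1$ near $\Gamma_{R_0}$ and vanishes near every $\Gamma_R$ with $R\in J_1\cup J_2$. Set
$$m(t)=\ell^{-1}\int(1-\chi)e.$$
Then $m(0)=o(1)$. By (3), (13) and Cauchy–Schwarz, $m$ changes by $o(1)$ on any time interval of length one, uniformly in its position.

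We have $\sigma>1$ on $J_1\cup J_2$. As long as $m\le1$, Lemma 1 therefore gives $|\Phi_{J_1}|,|\Phi_{J_2}|\ge1/2$ for small $\varepsilon$. This holds uniformly in time, since the lemma applies to any sequence of times. By continuity, the two averages keep their initial, opposite signs.

Suppose that, along a sequence $\varepsilon\to0$, the function $m$ first reaches $1$ at a time $t_\varepsilon$. Then $t_\varepsilon>2$ for small $\varepsilon$. By (13) there is $t'_\varepsilon\in[t_\varepsilon-1,t_\varepsilon]$ at which $\|\partial_tu\|_2^2=o(\ell)$. Lemma 4 gives $m(t'_\varepsilon)\to0$, whereas the slow variation of $m$ gives $m(t'_\varepsilon)\to1$. This is impossible, so for small $\varepsilon$ we have $m<1$ at all times.

**Step 4: the steady state.** Let $u$ be a limit point of the trajectory as $t\to\infty$. It is a steady state in $\mathcal K$ with $G=(\sigma_0+o(1))\ell$. Its averages $\Phi_{J_1},\Phi_{J_2}$ have the initial signs and modulus at least $1/2$.

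The opposite signs give $p_1\not\equiv0$ and $q_2\not\equiv0$, and they exclude the real alternative in Lemma 2. Hence $u$ is a ring state. By Lemma 4, its energy away from $\Gamma_{R_0}$ is $o(\ell)$.

It remains to locate the zeros of $a$.

- A zero with $2/5\le R\le1-\theta$ and $|R-R_0|\ge\theta$ would place energy at least $c_\theta\ell$ in $T_{\theta/5}$, by (11). This tube stays away from $\Gamma_{R_0}$, so no such zero exists.
- For a zero with $4\varepsilon\le R\le2/5$, we have $T_{R/4}\subset B_{5R/4}\subset B_{1/2}$. Estimates (10) and (11) give
$$cR\ln\frac R{4\varepsilon}\le CR\int_{B_{1/2}}e=R\,o(\ell).$$
Hence $R\le\varepsilon^{1-o(1)}$.

So $a$ has constant sign on each of the two ranges in Theorem 2, and these signs are those of $\Phi_{J_1}$ and $\Phi_{J_2}$. By Proposition 1, family (L) gives part 1 and family (D) gives part 2.

### E. Absence Near the Linear Limit

Let $\psi=Y+iZ$ be a ring state of the unscaled equation, with $Y,Z$ real. Then $Y\not\equiv0$ has zero spherical means, so $\langle Y,H_0Y\rangle\ge\frac52\|Y\|^2$. Testing the real part of the equation with $Y$ gives
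$$\langle Y,(H_0-\mu+n)Y\rangle=-2\gamma\int|Y\times Z|^2\le0.$$
Since $n>0$, this implies $\mu>5/2$.

Suppose that ring states exist along a sequence $\mu\downarrow5/2$. After extraction, $Y/\|Y\|$ converges in $L^2$ to a first excited state of $H_0$, which is nonzero almost everywhere. Also $\int n|Y|^2/\|Y\|^2\to0$. Thus $n\to0$ locally in measure, with $n\le\mu$.

By (8), $q_2$ is a positive supersolution of $H_0-\mu+(1+2\gamma)n$, so this operator is nonnegative. Testing it on $e^{-r^2/2}$ gives $3/2-5/2\ge0$ in the limit, a contradiction. This completes the proof of Theorem 2. ∎

## V. Conclusions and Future Work

We have constructed stationary Alice rings with the two scalings observed in [4], over a range of interactions that includes sodium. The small ring has radius of order $\mu^{-1/2}$. The large ring has radius $(1+o(1))\sqrt{2\mu/3}$ and exists for every anti-ferromagnetic coupling. The same construction produces a double ring, which could be sought numerically from the initial data (D). The monopole is spectrally stable at weak nonlinearity once $\gamma>\gamma_c$.

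Several questions remain open.

- The existence results are asymptotic. They do not locate the fold at $\mu\approx16.35$, nor prove that our states lie on the numerically computed branches.
- We determine the net charge across each core region. We do not exclude additional cancelling pairs of circles in those regions or near the origin, nor further zeros at and beyond the edge of the cloud.
- The bound $\gamma\le1/20$ comes from a simple trial function. The computations of [3] suggest a threshold near $0.17$.
- The real-time stability of the three ring families is not addressed here.

## Appendix A: The Cost of a Sign Change

We use the following consequence of the vortex-ball construction of Jerrard and Sandier; see [14, Theorem 4.1]. Let $\Omega$ be a square, and suppose that for some $\kappa>0$ the smooth maps $w:\Omega\to\mathbb C$ satisfy
$$\int_\Omega|\nabla w|^2+\epsilon^{-2}(1-|w|^2)^2\le(2\pi-\kappa)\ln(1/\epsilon),\qquad\epsilon\to0.$$
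Let $\Omega_\epsilon$ be the set of points of $\Omega$ at distance more than $\epsilon$ from $\partial\Omega$. Then there are finitely many disjoint closed discs, of total radius $o(1)$, outside which $|w|=1+o(1)$ uniformly in $\Omega_\epsilon$. The degree of $w$ is zero around each disc contained in $\Omega_\epsilon$.

*Proof of Lemma 1.* By mollification we may assume that the fields are smooth. Fix $R\in J$. Since $\nu(\Gamma_R)<\sigma(R)$, formula (9) provides $\kappa>0$ and a small square $\Omega$ centered at $(R,0)$ such that
$$\int_\Omega|\nabla w_+|^2\,d\rho\,dz\le(2\pi-2\kappa)\ell,\qquad\int_\Omega(1-|w_+|^2)^2\,d\rho\,dz\le C\varepsilon^2\ell.$$
The quoted result applies to $w_+$ with $\epsilon=\varepsilon\sqrt\ell$.

Choose a height $z_0>0$ such that the lines $z=\pm z_0$ meet $\Omega_\epsilon$ and avoid the discs. Take any $\rho_1<\rho_2$ in the horizontal projection of $\Omega_\epsilon$ but outside that of the discs. Then $w_+$ has degree zero around the rectangle $[\rho_1,\rho_2]\times[-z_0,z_0]$.

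Because $w_+(\rho,-z)=\bar w_+(\rho,z)$, the upper and lower halves of the boundary contribute equal phase increments. Both therefore vanish, and $a(\rho_1)$ and $a(\rho_2)$ have the same sign.

Cover $J$ by finitely many overlapping squares of this kind. Outside a set of measure $o(1)$, the function $a$ is then within $o(1)$ of a single constant $\pm1$. Since $a$ is uniformly bounded on $J$, we get $|\Phi_J|\to1$. ∎

## Appendix B: Estimates for Steady States

*Proof of Lemma 2.* By (8) and the strong maximum principle, each component is either identically zero or positive for $\rho,z>0$. Here $p_1,q_2>0$. If one of $p_2,q_1$ vanishes identically, its equation forces the other to vanish too, and then $w_\pm$ are real.

In that case we use the Modica–Mortola estimate. Put $S(w)=\int_0^w|1-t^2|\,dt$. On any smooth connected domain $D$ compactly contained in the half-disc $\{\rho>0,\ r<1\}$,
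$$\int_D|\nabla S(w_+)|\le\int_D\Big(\varepsilon|\nabla w_+|^2+\varepsilon^{-1}(1-w_+^2)^2\Big)\le C_D\,\varepsilon G\to0.$$
By Poincaré's inequality, $S(w_+)$ converges along a subsequence to a constant in $W^{1,1}(D)$. Its trace on $z=0$ converges to the same constant. Finally, $|w_\pm|\to1$ in measure by (9), and $w_-\ge0$. Exhausting the half-disc proves the lemma. ∎

*Proof of Lemma 3.* This is a weighted version of the Pohozaev argument of [15]. On $B_{1-\theta/2}$, the weight $\eta$ is bounded below, $|\nabla\eta|\le C_\theta$, and $|\nabla v|\le C_\theta/\varepsilon$.

Let $E(s)=\int_{B_s}e$. Apply (4) on $B_s$ with $X=x$, keeping the boundary term:
$$\int_{B_s}\big(\eta^2|\nabla v|^2+3\varepsilon^{-2}\eta^4W\big)+O(s)E(s)=s\int_{\partial B_s}\big(e-2\eta^2|\partial_rv|^2\big).$$
Thus $(1-C_\theta s)E\le sE'$. So $\exp(C_\theta s)E(s)/s$ is nondecreasing, which proves (10).

For (11), let $E(s)=\int_{T_s}e$ and apply (4) on $T_s$ with $X=(\rho-R)e_\rho+ze_z$. The meridional gradient terms cancel at leading order. The remaining azimuthal term is nonnegative, and the curvature and weight contribute $O(s/R)E(s)$. Hence
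$$\int_{T_s}\varepsilon^{-2}\eta^4W\le C_\theta\Big(sE'(s)+\frac sRE(s)\Big).$$

Since $w_+(R,0)=0$, formula (9) and the gradient bound give $W\ge c$ in a tube of radius $c_\theta\varepsilon$. The left side is therefore at least $c_\theta R$ for $s\ge\varepsilon$. Divide by $s$ and integrate from $\varepsilon$ to $s$. As $E$ is nondecreasing and $s\le R$, we obtain (11). ∎

## References

[1] Y. Kawaguchi and M. Ueda, Phys. Rep. **520**, 253 (2012).

[2] H. T. C. Stoof, E. Vliegen and U. Al Khawaja, Phys. Rev. Lett. **87**, 120407 (2001).

[3] J. Ruostekoski and J. R. Anglin, Phys. Rev. Lett. **91**, 190402 (2003).

[4] T. Mithun, R. Carretero-González, E. G. Charalampidis, D. S. Hall and P. G. Kevrekidis, arXiv:2112.12723.

[5] M. Kivioja, R. Zamora-Zamora, A. Blinova, S. Mönkölä, T. Rossi and M. Möttönen, Phys. Rev. Research **5**, 023104 (2023).

[6] A. Blinova, R. Zamora-Zamora, T. Ollikainen, M. Kivioja, M. Möttönen and D. S. Hall, Nat. Commun. **14**, 5100 (2023).

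[7] G. Baio and M. O. Borgh, arXiv:2401.04103.

[8] B. Jackson, J. F. McCann and C. S. Adams, arXiv:cond-mat/9907325; L. P. Pitaevskii, arXiv:1311.4693.

[9] J. Wei and J. Yang, SIAM J. Math. Anal. **44**, 3991 (2012).

[10] F. Dipasquale, V. Millot and A. Pisante, arXiv:1912.12160.

[11] A. Colinet, R. Jerrard and P. Sternberg, arXiv:2101.03575.

[12] C. Gallo and D. Pelinovsky, arXiv:0911.3913.

[13] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[14] E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg–Landau Model* (Birkhäuser, 2007).

[15] F. Bethuel, H. Brezis and F. Hélein, *Ginzburg–Landau Vortices* (Birkhäuser, 1994).
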